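\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}

\def\O{{\mathcal O}}
\def\I{{\mathcal I}}
\def\V{{\mathcal V}}
\def\Y{{\mathcal Y}}
\def\P{{\mathbb P}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\m{{\mathfrak m}}
\def\GG{{\mathfrak S}}
\def\tR{{\widetilde R}}
\def\tPhi{{\widetilde\Phi}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\title{Flat limits of rational quartics and the Mori program}
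\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Can the Mori program be run on the Hilbert scheme component of rational quartic curves in $\P^3$? Our main result says that it can, for every divisor: the normalization of this component has a finitely generated Cox ring. We show that there are exactly five boundary divisors, two of which parametrize curves with embedded points, and that they span the effective cone. In contrast with the case of twisted cubics, the normalization is neither $\Q$-factorial nor of Fano type. The obstruction to Fano type is a Calabi--Yau fivefold, a linear section of the join of three sextic del Pezzo surfaces, and the same fivefold is the source of finite generation.
\end{abstract}

\maketitle

\section{Introduction}

The Hilbert scheme compactifies every family of smooth space curves, but the geometry of the compactification is known in very few cases. Piene and Schlessinger proved that the component of twisted cubics is smooth \cite{PS}, and Chen carried out the Mori program for it \cite{C}. The component of pairs of skew lines is a smooth Mori dream space \cite{CCN}. The component of elliptic quartics is a double blow-up of a Grassmannian \cite{AV}, whose effective cone was computed by Gallardo, Lozano Huerta and Schmidt \cite{GLS}. Vite has used liaison to find extremal divisors on other components of arithmetically Cohen--Macaulay curves \cite{V}.

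The first smooth connected curves which are not arithmetically Cohen--Macaulay are the rational quartics. They form an open set $R^\circ\subset \Hilb^{4m+1}(\P^3)$ of dimension $16$. Let $R$ be its closure and $\tR$ the normalization of $R$. The birational geometry of $R$ is the problem which motivated Chen and Nollet's work on embedded points \cite{CN}. They took the first step by showing that $\Hilb^{4m+1}(\P^3)$ has exactly three other components. Here we study $R$ itself.

\begin{ques}\label{Q}
Which divisors does $R$ add to $R^\circ$, and can the Mori program be run for every divisor on $\tR$?
\end{ques}

Let $x,y,z,w$ be coordinates on $\P^3$ and let $\m_p$ be the ideal of a point $p$. Consider the closures of the following families, where the coordinates are allowed to vary.
\begin{enumerate}
\item[$\Delta_1$:] A twisted cubic and a line meeting at one point.
\item[$\Delta_2$:] Two conics meeting at one point.
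\item[$N$:] A nodal quartic of arithmetic genus one with an embedded point at its node $p$. The ideal is $(q_1)+q_2\m_p$, where $q_1,q_2$ are quadrics through $p$ and $q_1$ is singular at $p$.
\item[$T$:] A plane quartic $z=f(x,y,w)=0$ with a triple point $p$ and an embedded point of multiplicity three. The ideal is $(f,zh)+z\m_p^2$, where $h$ is a plane through $p$.
\item[$E$:] A conic $z=q=0$ union a double structure on a line in its plane. The ideal is $(z^2,\,zy,\,y^2q,\,zG-yqF)$, where $F,G\in\C[x,w]$ are coprime forms of degrees $1$ and $3$.
\end{enumerate}
The families $E$, $N$ and $T$ lie respectively on the three other components listed in \cite{CN}.

\begin{thm}\label{boundary}
The complement of $R^\circ$ in $\tR$ consists of five prime divisors, one over each of $\Delta_1,\Delta_2,N,T,E$. Their classes form a basis of $\Cl(\tR)_\Q$ and generate the cone of effective divisors.
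\end{thm}

We use the same letters for these divisors of $\tR$. Our main result answers the second half of Question \ref{Q}.

\begin{thm}\label{main}
The Cox ring
\[
\mathcal R=\bigoplus_{m\in\Z^5}H^0\bigl(\tR,\ \O(m_1\Delta_1+m_2\Delta_2+m_3N+m_4T+m_5E)\bigr)
\]
is a finitely generated $\C$-algebra.
\end{thm}

Variation of the GIT quotient of $\Spec\mathcal R$ (see \cite{HK} and \cite[Chapter 3]{ADHL}) then gives the following.

\begin{cor}
The variety $\tR$ has a small projective $\Q$-factorialization which is a Mori dream space of Picard number five. In particular every Weil divisor on $\tR$ has a finitely generated section ring, and $\tR$ has only finitely many rational contractions.
\end{cor}

The usual way to prove such a theorem is to show that the space is log Fano and to apply \cite{BCHM}. This is impossible here, and the small modification in the corollary cannot be omitted.

\begin{thm}\label{negative}
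\begin{enumerate}
\item[(a)] The divisor $T\subset\tR$ is not $\Q$-Cartier. In particular $R$ is singular.
\item[(b)] There is no klt pair $(\tR,\Delta)$ with $-(K_{\tR}+\Delta)$ ample.
\end{enumerate}
\end{thm}

\begin{rmk}
(a) To prove Theorem \ref{main} we divide by a Borel subgroup of $\GL_4$. The quotient has dimension seven. After four divisors are contracted, it becomes a finite quotient of $X\times\P^1\times\P^1$, where $X$ is a klt Calabi--Yau fivefold whose invariant class group has rank one. The four divisors have log discrepancy less than one, and a theorem of Birkar \cite{B} and Hacon--Xu \cite{HX} allows us to put them back.

(b) We do not give generators of $\mathcal R$, nor do we list the Mori chambers.

(c) The curves in $E$ are extremal in the sense of Martin-Deschamps and Perrin, and it is known that rational quartics specialize to extremal curves \cite{HMP}. The effective cone of the Kontsevich space of degree $d$ curves in $\P^r$ was found for $r\ge d$ by Coskun, Harris and Starr \cite{CHS}, whose method of moving curves we borrow. The moduli space of sheaves with Hilbert polynomial $4m+1$ is studied in \cite{CCM}.
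\end{rmk}

In Section 2 we show that the five families are the only candidates for boundary divisors, and in Section 3 we identify the corresponding valuations. Section 4 treats the effective cone. We construct the fivefold in Section 5 and prove finite generation in Section 6. The ground field is $\C$.

\section{Flat limits of rational quartics}

In this section we prove that the points of $R\setminus R^\circ$ outside the five families form a set of dimension at most $14$.

Let $[Y]\in R$, and let $\Y$ be a flat family over a smooth curve germ with special fibre $Y$ and other fibres in $R^\circ$. Let $C\subset Y$ be the largest locally Cohen--Macaulay subcurve. The length of $\I_C/\I_Y$ is the arithmetic genus $g(C)$, which is $0$, $1$ or $3$. The last value occurs exactly when $C$ is planar \cite{H2}.

\begin{lem}\label{necessary}
\begin{enumerate}
\item[(a)] $Y$ is connected, lies on a quadric, and the components of $Y_{\rm red}$ are rational.
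\item[(b)] For each point $o\notin Y$, the cone with vertex $o$ over the fundamental cycle of $Y$ contains $Y$ as a subscheme.
\item[(c)] If $p$ is an embedded point of $Y$, then $\I_{Y,p}\subset\m_p^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from semicontinuity and stable reduction. For (b), the equation of the cone is obtained from the Chow form. It therefore varies in a family with the fibres of $\Y$, and it vanishes on $\Y$ because it vanishes on the general fibre. If (c) fails, then near $p$ the integral surface $\Y$ is a divisor in a smooth threefold. Hence $\Y$ and $Y$ are Cohen--Macaulay at $p$, a contradiction.
\end{proof}

\begin{prop}\label{planar}
Suppose that $C$ is the quartic $f(x,y,w)=0$ in the plane $H=\{z=0\}$. Then $\I_Y=(f)+z\I_\Gamma$ for a subscheme $\Gamma\subset\P^3$ of length three, and
\begin{equation}\label{partials}
z^{j-1}\partial^jf\in \I_\Gamma
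\end{equation}
for every partial derivative $\partial^jf$ of order $j\ge1$. The curves $Y$ of this kind which are not in $T$ form a set of dimension at most $14$. If $C$ is integral with an ordinary triple point, then $[Y]\in T$.
\end{prop}

\begin{proof}
By Lemma \ref{necessary}(b), $f(x+\alpha z,y+\beta z,w+\gamma z)\in \I_Y$ for all $\alpha,\beta,\gamma\in\C$. In particular $f\in \I_Y$, so $\I_C/\I_Y$ is generated by $z$ and has the form $\O_\Gamma(-1)$. Expanding in $\alpha,\beta,\gamma$ gives \eqref{partials}.

The plane $H$ has three parameters, so we fix $H$ and show that the pairs $(\Gamma,f)$ not giving points of $T$ have at most $11$. Each sum below counts the parameters for $\Gamma$ and then those for $f\in\P^{14}$. Suppose first that $\Gamma\subset H$.
\begin{itemize}
\item If $\Gamma$ consists of three non-collinear points, then $f$ is singular at each of them. We get $6+5$.
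\item If $\Gamma$ lies on a line $L$ and has at least two points in its support, then $f|_L$ has five zeros counted with multiplicity. Thus $f$ is the union of $L$ and a cubic containing $\Gamma$, and we get at most $5+6$.
\item If $\Gamma$ is a non-collinear union of a double point and a point, place them at $(y,x^2)$ and $(x,w)$. Then $f$ omits the monomials $w^4$, $w^3x$, $w^3y$, $w^2x^2$, $w^2xy$, $y^4$, $y^3x$, $y^3w$. We get $5+6$.
\item If $\Gamma=(y',x^3)$ in local coordinates $x,y'$, then the $3$-jet of $f$ omits $1,x,x^2,x^3,y',xy',x^2y'$. We get $4+7$.
\item If $\I_\Gamma=(z)+\m_p^2$, then $f\in\m_p^3$ and $[Y]\in T$.
\end{itemize}
Now suppose that $z\notin\I_{\Gamma,p}$ for some $p$. Then \eqref{partials} with $j=2$ gives $f\in\m_p^3$, so $f$ varies in a $\P^8$.
\begin{itemize}
\item If $\Gamma$ has length two at $p$, then $f$ is also singular at the remaining point, which lies on $H$. We get $6+5$.
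\item If $\Gamma$ is curvilinear of length three and transverse to $H$, then $z^2\notin\I_\Gamma$, so $f\in\m_p^4$. We get $6+4$.
\item If $\Gamma$ is curvilinear of length three and tangent to $H$, then its tangent direction is a double root of the cubic term of $f$ at $p$. We get $5+6$.
\item If $\I_\Gamma=(h)+\m_p^2$, then $[Y]\in T$.
\end{itemize}
If $C$ is integral with an ordinary triple point $p$, then $\Gamma$ is supported at $p$. The conditions just found exclude a curvilinear $\Gamma$, so $[Y]\in T$.
\end{proof}

\begin{prop}\label{genusone}
The curves $Y$ with $g(C)=1$ which are not in $N$ form a set of dimension at most $14$.
\end{prop}

\begin{proof}
We have $\I_Y=\ker(\varphi:\I_C\to\O_p)$. The curve $C$ is either a complete intersection of two quadrics, or has ideal $(zx,zy,F)$ in suitable coordinates, with $F\in(x,y)$ a cubic not divisible by $z$. This follows from the resolution of $\I_C$ given in \cite[Section 2]{CN}. In the first case $\varphi$ kills one of the quadrics. That quadric is singular at $p$ by Lemma \ref{necessary}(c), so $[Y]\in N$.

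The curves $C$ of the second kind form an irreducible family of dimension $3+4+8=15$, whose general member contains a smooth plane cubic. By Lemma \ref{necessary}(a), those which occur have at most $14$ parameters. The non-reduced ones have at most $13$. By Lemma \ref{necessary}(c), $p$ is a singular point of $C$, so the pairs $(C,p)$ have at most $14$ parameters. If $\I_C\not\subset\m_p^2$, then $\I_Y=\I_C\cap\m_p^2$ is determined by $(C,p)$.

If $\I_C\subset\m_p^2$, then $\m_p=(x,y,z)$ and $F\in\m_p^2$. The point, the plane, the line, $F$ and $\varphi$ range over an irreducible variety of dimension $3+2+2+6+2=15$. It is enough to find one member which is not in $R$.

Set $w=1$ and $F=xy+x^3+y^3$, and let $\varphi$ send all three generators to $1$. Then $\I_Y$ contains $zx-zy$ and $F-zx$. These cut out the reduced union of $C$ and the smooth curve $C'=\{y=x,\ z=x+2x^2\}$. If $\Y$ existed, we could lift the two equations and link $\Y$ near $p$ to a reduced surface $\Y'$ whose special fibre is generically equal to $C'$. The function $x$ and the parameter of the family map $\Y'$ finitely and with degree one onto a smooth surface germ, so $\Y'$ is smooth. Then $\Y$ is Cohen--Macaulay \cite{PeS}, which is impossible because $Y$ has an embedded point.
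\end{proof}

For curves without embedded points we use the residual sequence, as Hartshorne and Schlesinger do in the double plane \cite{HS}.

\begin{prop}\label{genuszero}
Apart from a set of dimension at most $14$, the singular curves $Y$ with $g(C)=0$ lie in $\Delta_1\cup\Delta_2\cup E$.
\end{prop}

\begin{proof}
Here $Y=C$. It does not lie on an irreducible quadric cone, on which every curve of degree four is a complete intersection. On a smooth quadric it has type $(1,3)$, and the singular curves of this type lie in $\Delta_1$.

Suppose that $Y$ lies on $hh'=0$, where the planes $H,H'$ may coincide. We may assume that the largest curve $P\subset Y\cap H$ has degree $k\in\{2,3\}$. There is an exact sequence
\[
0\to\I_{C'}(-1)\xrightarrow{\ h\ }\I_Y\to\I_{Z,H}(-k)\to0,
\]
where $C'\subset H'$ is a plane curve of degree $4-k$ and $Z$ is finite. Comparing Euler characteristics shows that $Z$ is one point. It lies on $C'$ because $Y$ is Cohen--Macaulay.

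If $P$ and $C'$ have no common component, then $Y=P\cup C'$. For $k=3$ this curve is disconnected, and for $k=2$ it lies in $\Delta_2$.

In general, the curves with given $H,C',P,Z$ form a torsor under $\Hom(\I_{Z,H}(-k),\O_{C'}(-1))$ if there are any. When there is a common component we have three cases.
\begin{itemize}
\item $k=2$ and $C'=P$. Counting $H$, $P$, $Z$ and the torsor gives $3+5+1+4=13$.
\item $k=2$ and $C'\ne P$. Then $H\neq H'$ and both conics contain $H\cap H'$. Counting the planes, the conics, $Z$ and the torsor gives $6+4+1+2=13$.
\item $k=3$ and $C'$ is a line in $P$. The data $(H,C',P,Z)$ form an irreducible variety of dimension $3+2+5+1$, and the torsor has dimension $4$.
\end{itemize}
The last case contains at most one irreducible family of dimension $15$, and $E$ is such a family.
\end{proof}

\section{The five boundary divisors}

In this section we show that each of the five families lies in $R$ and has exactly one divisor of $\tR$ over it. We begin with coordinates.

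Write a parametrized quartic as $(w:x:y:z)=(f_0:f_1:f_2:f_3)$ with binary quartics $f_i$, and set $V_i=\langle f_0,\dots,f_{i-1}\rangle$. The maximal minors of the $4\times5$ coefficient matrix give the point of $\P^4$ from which the rational normal curve is projected. The secant variety of that curve is defined by the cubic invariant $J$ of binary quartics. Viewed as a function of the $f_i$, it is an irreducible polynomial of degree $12$, and
\[
R^\circ=(\P^{19}\setminus\{J=0\})/\PGL_2 .
\]
Thus $R^\circ$ is affine, its class group is finite, and its units are constant.

If $f_0$ has distinct roots $\rho_1,\dots,\rho_4$, we write the curve in the chart $w=1$ as
\begin{equation}\label{chart}
s\longmapsto u_0+\sum_{i=1}^4\frac{\pi_i\,u_i}{s-\rho_i},\qquad u_i\in\C^3,\quad \pi_i=\prod_{j\ne i}(\rho_i-\rho_j).
\end{equation}
Let $a=(a_1,\dots,a_4)$ be the signed maximal minors of $u=(u_1,\dots,u_4)$, so that $\sum a_iu_i=0$. The roots of a quadratic polynomial $q$ have the same image when $a$ is proportional to $(\pi_i/q(\rho_i))_i$, and $\sum q(\rho_i)/\pi_i=0$. Hence, up to a factor depending only on the $\rho_i$,
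\begin{equation}\label{cayley}
J=a_1a_2a_3+a_1a_2a_4+a_1a_3a_4+a_2a_3a_4 .
\end{equation}
This defines Cayley's cubic surface $S\subset\P^3$, with nodes at the coordinate points $e_i$.

Put $A_1=(\rho_1-\rho_2)(\rho_3-\rho_4)$, and define $A_2,A_3$ by permuting $2,3,4$ cyclically. Then $A_1+A_2+A_3=0$, and the $A_i$ are homogeneous coordinates on $\overline M_{0,4}=\P^1$. A M\"obius change of the parameter $s$ multiplies all $A_i$ by a scalar $\kappa$ and multiplies $u_1,\dots,u_4$ by $\kappa^{-1}$.

Finally let $\Theta(f_0,f_1,f_2)=0$ be the irreducible equation of the parametrized plane quartics with a triple point.

\begin{prop}\label{arcs}
Each of $\Delta_1,\Delta_2,N,T,E$ is a divisor in $R$ with exactly one divisor of $\tR$ over it. The valuation $v_N$ is the order along $J=0$. The other four are the orders in $t$ along the following arcs, in which all remaining parameters are general.
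\begin{enumerate}
\item[$\Delta_1$:] $u_1=tp$ in \eqref{chart}.
\item[$\Delta_2$:] $\rho_2=\rho_1+t$ in \eqref{chart}.
\item[$T$:] $(f_0,f_1,f_2)$ crosses $\Theta=0$ transversally, and $f_3\equiv tg \bmod V_3$.
\item[$E$:] $u_i=t\sigma_i(u_3-u_4)+t^2p_i$ for $i=1,2$ in \eqref{chart}.
\end{enumerate}
Moreover, if $[Y]\in T$ and $Y_{\rm red}$ is an irreducible quartic with an ordinary triple point, then $[Y]$ has only one preimage in $\tR$.
\end{prop}

\begin{proof}
Let $M=\overline M_{0,0}(\P^3,4)$, which is smooth at stable maps without automorphisms \cite{FP}. For $\Delta_1,\Delta_2$ and $N$, the cycle of a general member comes from a unique stable map, and these maps fill divisors of $M$. The cycle also determines the flat limit, by Lemma \ref{necessary}(c) in the case of $N$. So the divisors of $\tR$ over these three families are the corresponding divisors of $M$. The first two arcs are transversal to them at general points.

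For $T$ and $E$ we shall blow up a locus in $M$. We show that an arc in $R^\circ$ tends to a general member of the family exactly when it tends to a general point of the exceptional divisor, and that the two limits determine each other. A divisor of $\tR$ over the family then has a centre of dimension $15$ on the blow-up, so it is the exceptional divisor.

\smallskip
\emph{The divisor $T$.} An irreducible quartic in $z=0$ with an ordinary triple point $p$ comes from a unique stable map. Let $s_1,s_2,s_3$ lie over $p$. At this map $V_3$ consists of the forms $g$ for which $g/f_0$ takes equal values at the $s_i$. For nearby maps, subtract a linear form from $z$ so that $f_3$ lies in a fixed complement of this space. Then $\zeta=(z_1-z_3,z_2-z_3)$, where $z_i=z(s_i)$, gives linear coordinates for $f_3$.

In the projection to $z=0$, let $\nu_{ij}$ be the crossing point of branches $i$ and $j$. Let $\epsilon$ be the value at $\nu_{12}$ of a local equation of the third branch. The branches can be moved independently, so $\epsilon,\zeta$ are part of a coordinate system on $M$. The locus $M_T$ of plane quartics with a triple point is $\epsilon=\zeta=0$.

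Take a nearby smooth curve with $\epsilon\neq0$, and let $cz^2+z\ell(x,y)+q(x,y)$ be its quadric. The two values of $z$ over $\nu_{ij}$ are the roots of this polynomial, so
\[
\ell(\nu_{ij})=-c\,(z_i+z_j+o(|\zeta|)).
\]
The triangle $(\nu_{ij})$ is asymptotic to $\epsilon$ times a fixed non-degenerate triangle. Hence $\epsilon\,d\ell=c\,(\Lambda\zeta+o(|\zeta|))$ for an invertible linear map $\Lambda$, and $\ell(\nu_{ij})=o(|c|)$. Since $q=-cz^2-z\ell$ on the curve, $q=o(|c|+|d\ell|)$. So along an arc the quadric tends to $zh$, where $h$ is a plane through $p$. The plane $h$ corresponds to the limit of $(\epsilon:\zeta)\in\P^2$ under a linear isomorphism.

By Proposition \ref{planar} the flat limit has ideal $(f,zh)+z\m_p^2$. It determines, and is determined by, the limit point on the blow-up of $M_T$. This holds at every point of the exceptional $\P^2$. By Zariski's main theorem the blow-up is the normalization of $R$ near these points, which also proves the last assertion.

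\smallskip
\emph{The divisor $E$.} Let $Y$ be a general member. Its cycle is $C_2+2L$, where the smooth conic $C_2$ meets the line $L$ in two points. Suppose that $Y$ is the special fibre of $\Y$, and consider the limiting stable map after a base change.

We claim that the component over $C_2$ meets the rest of the domain over both points of $C_2\cap L$. If it does not do so over $p$, then the germ of $\Y$ at $p$ is a union of two surfaces with special fibres supported on $C_2$ and on $L$. The general fibre is embedded, so they meet only at $p$. Since $\Y$ is Cohen--Macaulay, this contradicts Hartshorne's connectedness theorem \cite{H1}. As the domain is a tree, the stable map is therefore the chain $L\cup C_2\cup L$. Let $M_E\subset M$ be the locus of such chains.

Put $u_i=\sigma_ip_i$ for $i=1,2$ in \eqref{chart}, with $p_i$ in an affine chart of $\P^2$. Then $u_0,u_3,u_4,\sigma_i,p_i$ and the cross-ratio of the $\rho_i$ are local coordinates on $M$. At $\sigma_1=\sigma_2=0$ the stable map is a conic with lines of directions $p_1,p_2$ attached at $s=\rho_1,\rho_2$. The chord joining these two points has direction $u_3-u_4$. So $M_E$ is smooth of codimension six, given by $\sigma_i=0$ and $p_i\parallel u_3-u_4$. The fourth arc is a general arc normal to $M_E$.

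Choose affine coordinates, depending on the conic, in which it lies in $z=0$ and the two points are $(\alpha_i,0,0)$. Write $p_i=(1,\eta_i,\theta_i)$. Over a general value of $x$, a nearby curve has two sheets close to $L$. To first order in the normal coordinates $\sigma_i,\eta_i,\theta_i$ they are
\[
y=\frac{\kappa_i\sigma_i}{x-\alpha_i}+\eta_i(x-\alpha_i),\qquad z=\theta_i(x-\alpha_i)\qquad(i=1,2),
\]
where $\kappa_i\ne0$ because $C_2$ is transverse to $L$. Their difference is $(G/q,F)$, where $q=(x-\alpha_1)(x-\alpha_2)$, $\deg G\le3$ and $\deg F\le1$. This identifies the normal space of $M_E$ with the space of all pairs $(F,G)$.

An arc with limiting normal direction $(F:G)$ thus has a flat limit which, at the generic point of $L$, is the double line given by $zG=yqF$. For general $(F:G)$ the Cohen--Macaulay curve with this generic structure is the member of $E$ written in the introduction. It has genus zero, so it is the whole limit. Conversely, if the limit is a general member of $E$, then it determines the fraction $G/F$. This fraction has degree three in lowest terms, so it determines $(F:G)$.
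\end{proof}

Since $R^\circ$ is affine, its complement in $\tR$ has pure codimension one. By Section 2 and Proposition \ref{arcs} it consists of the five divisors. They form a basis of $\Cl(\tR)_\Q$ because $R^\circ$ has finite class group and constant units.

\begin{ex}\label{notQ}
We prove Theorem \ref{negative}(a). In the plane $z=0$, the conics
\[
q_1=x(x-\epsilon_1w),\qquad q_2=y(y-\epsilon_2w),\qquad q_3=xy
\]
define a scheme $\Gamma$ of length three. Let $B$ be the blow-up at the origin of the affine space with coordinates $\epsilon_1,\epsilon_2,\mu$. Let $D\subset B$ be the exceptional divisor and $L$ the strict transform of the $\mu$-axis. Consider the quartic
\[
f=q_3^2-q_1q_2+\mu(q_1^2+q_2^2)=xyw(\epsilon_2x+\epsilon_1y-\epsilon_1\epsilon_2w)+\mu(q_1^2+q_2^2).
\]
After division by a local equation of $D$ it is nonzero at every point of $B$. So the ideals $(f)+z\I_\Gamma$ define a morphism $B\to\Hilb^{4m+1}(\P^3)$.

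At a general point of $D$, the quartic is irreducible with an ordinary triple point and we get a member of $T$. At a general point of $B$, it is irreducible with nodes at the three points of $\Gamma$. Such a quartic is a projection of a smooth rational quartic, and by \eqref{partials} the resulting flat limit is $(f)+z\I_\Gamma$. So $B$ maps to $R$. The preimage of $T$ is $D\cup L$, and $L$ is contracted to the point with $f=x^4+y^4$.

Choose a finite normal cover $B'\to B$ which maps to $\tR$, and let $D'$ be the preimage of $D$. By the last assertion of Proposition \ref{arcs}, $D'$ maps into the divisor $T\subset\tR$. If this divisor were $\Q$-Cartier, its preimage would have pure codimension one and so would equal $D'$. But an irreducible curve over $L$ is contracted in $\tR$ and meets $D'$, so it lies in the preimage of $T$. It does not lie in $D'$, a contradiction.
\end{ex}

\section{The effective cone}

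In this section we finish the proof of Theorem \ref{boundary}. Given an effective divisor on $\tR$, a multiple of it is cut out on $R^\circ$ by a regular function. So it suffices to prove the following.

\begin{prop}\label{eff}
If $\phi$ is a nonzero regular function on $R^\circ$, then $v(\phi)\le0$ for each of the five valuations $v$.
\end{prop}

\begin{proof}
Write $\phi=F/J^j$, where $F$ is an $\SL_2$-invariant polynomial of degree $12j$ in the $f_i$. The assertion for $v_N$ is clear. The valuations are $\GL_4$-invariant, so we may replace $\phi$ by a highest weight vector in the module it generates. Then $F$ has degrees $k_0\ge k_1\ge k_2\ge k_3$ in $f_0,\dots,f_3$, and is unchanged when an element of $V_i$ is added to $f_i$.

\emph{The divisor $T$.} The third exterior power of the space of binary quartics has no $\SL_2$-invariants, so $\Theta$ has degree at least two in each of $f_0,f_1,f_2$. If $F=\Theta^rF'$, then $F'$ is again a highest weight vector, so $2r\le k_2-k_3$. Therefore
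\[
v_T(F)\le k_3+\tfrac12(k_2-k_3)\le 3j\le v_T(J^j).
\]

\emph{The divisor $\Delta_2$.} In the chart \eqref{chart}, $\phi$ does not depend on $u_0$, and it is homogeneous in $u$ of degree $d=3j-k_0\le0$. By M\"obius invariance, for fixed general $u$ it is a homogeneous function of degree $d$ in the $A_i$. By \eqref{cayley} it has poles only at the three points $A_i=0$. At each of them its order is $v_{\Delta_2}(\phi)$. Hence $3v_{\Delta_2}(\phi)\le d\le0$.

\emph{The divisors $\Delta_1$ and $E$.} Let $\nu$ be the order along a general arc $u_1=tp_1$, $u_2=tp_2$. This is the order along the locus of chains (line, conic, line) in $M$, where two branches of $\Delta_1$ cross. So $2v_{\Delta_1}(\phi)\le\nu(\phi)$. Setting $\sigma_i=0$ in the arc for $E$ gives $v_E(F)\le2\nu(F)$, while \eqref{cayley} gives $\nu(J)=4$ and $v_E(J)=8$. So $v_E(\phi)\le2\nu(\phi)$. It remains to show that $\nu(\phi)\le0$.

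Take a general basis $q_1,q_2,q_3$ of the quadratic polynomials and write $(s-s')(s-y)=\sum q_i(s)c_i(s',y)$. Then $\sum q_i(s)c_i(s,y)=0$. Thus the three chains $q_i(s)c_i(s,y)=0$ lie in a pencil of curves of type $(1,3)$ on a smooth quadric. The pencil has no fixed component, so its general member is smooth. The singular curves of type $(1,3)$ form a resultant hypersurface of degree six, which is double at each chain. So the pencil has no other singular member, and it smooths both nodes of each chain to first order.

Near a chain, place the nodes at $s=0,\infty$. The two outer columns of the coefficient matrix then vanish to order one, and the two lines do not lie in the plane of the conic. So the centre of projection in $\P^4$ tends to a point of the chord joining $s=0$ and $s=\infty$, other than its ends. There $J=0$, while the quadratic invariant $I$ is nonzero. Hence $I^3/J^2$ is not constant on the pencil, and the $\GL_4$-translates of the pencil are dense in $R^\circ$. On a general translate, $\phi$ is nonzero, is regular away from the three chains, and has order at least $\nu(\phi)$ at each of them. Therefore $\nu(\phi)\le0$.
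\end{proof}

\section{A Calabi--Yau fivefold}

In this section we work in the $\P^3$ with coordinates $a_i$ which contains the Cayley cubic $S$. The surface $S$ contains the six \emph{edges} $a_i=a_k=0$, and each of its three other lines meets an edge.

Let $\Phi$ be the fivefold of flags $\ell\subset\Pi$ such that the line $\ell$ meets $S$ in exactly three distinct points and the plane $\Pi=\{\sum x_ia_i=0\}$ has all $x_i\ne0$. The complement of $\Phi$ in the variety of all such flags contains divisors of two independent classes, so $\Cl(\Phi)$ is finite. Ordering the three points gives an \'etale cover $\tPhi\to\Phi$, on which $\GG=S_4\times S_3$ acts.

Represent the three points by vectors with $a^1+a^2+a^3=0$, and put
\[
b^j_i=x_ia^j_i .
\]
All row and column sums of the $3\times4$ matrix $b$ vanish. Such matrices form a $\P^5$. Let $Q_{ik}\subset\P^5$ be the quadric $\mu_{ik}=0$ on which columns $i$ and $k$ are proportional.

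The map $\tPhi\to\P^5$ is birational. Indeed, by Cauchy's formula the minor of the matrix $(1/b_i^j)$ on columns $i,k,l$ is $\pm\mu_{ik}\mu_{il}\mu_{kl}$ divided by the product of the nine entries. So if no $b^j_i$ and no $\mu_{ik}$ vanishes, the equations $\sum_i x_i/b^j_i=0$ determine $x$ with all $x_i\ne0$, and then determine the $a^j$. This identifies the complement of the twelve hyperplanes and six quadrics with the open subset of $\tPhi$ on which $\ell$ meets no edge.

For a rational $k$-canonical form $\omega$ and a divisorial valuation $v$, we call $a_\omega(v)=1+\ord_v(\omega)/k$ the \emph{log discrepancy}. Suppose that $a_\omega\le1$ on all prime divisors of a normal variety. Then $\Delta=-\operatorname{div}(\omega)/k$ is effective, $K+\Delta\sim_\Q0$, and $a_\omega$ is the usual log discrepancy of this pair. Under a finite extension of function fields, $a_\omega$ is multiplied by the ramification index.

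With $db$ a constant volume form on the space of matrices, let
\[
\eta=(db)^{\otimes2}\Big/\prod_{i,j}b^j_i ,
\]
regarded as a $2$-canonical form on $\P^5$.

\begin{prop}\label{CY}
All log discrepancies of $\eta$ are positive. There is a normal projective $\GG$-variety $X$, birational to $\tPhi$, whose prime divisors are exactly those of $\tPhi$ together with the six $Q_{ik}$. The form $\eta$ has no zeros or poles on $X$. The divisor $Q=\sum Q_{ik}$ is $\Q$-Cartier and ample, and spans $\Cl(X)^\GG_\Q$.
\end{prop}

\begin{proof}
\emph{Step 1: log discrepancies.} We must show that a nonempty intersection of the hyperplanes $b_i^j=0$, of codimension $c>0$, lies on $k<2c$ of them. The space of matrices is the cycle space of the complete bipartite graph $K_{3,4}$. If deleting the $k$ corresponding edges leaves $r$ connected components, then $c=k-r+1$. A proper connected subgraph of $K_{3,4}$ with $n\ge2$ vertices has fewer than $2n-2$ edges, and some component has $n\geq 2$. So $12-k<14-2r$, which is the inequality $k<2c$.

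\smallskip
\emph{Step 2: a complete intersection.} Give $(\P^1)^3$ the coordinates $(p_{12}:p_{34})$, $(p_{13}:p_{24})$, $(p_{14}:p_{23})$, with $p_{ik}=p_{ki}$. Its eight Segre coordinates are
\[
b_i=p_{ik}p_{il}p_{in},\qquad c_i=p_{kl}p_{kn}p_{ln}\qquad(\{i,k,l,n\}=\{1,2,3,4\}).
\]
The product $\delta=b_ic_i$ is independent of $i$, and $\delta^2=b_1b_2b_3b_4$. Since
\[
2\textstyle\sum b_i=\prod(p_{1k}+p_{ln})+\prod(p_{1k}-p_{ln}),
\]
the hyperplane section $\sum b_i=0$ is a smooth sextic del Pezzo surface. Let $\Sigma$ be the affine cone over it. The nonempty fibres of $b:\Sigma\to\C^3$ are of three types.
\begin{enumerate}
\item[(i)] No $b_i$ vanishes. Here the map is \'etale of degree two, with involution $c\mapsto-c$.
\item[(ii)] Exactly two vanish, say $b=(0,0,s,-s)$. The fibre is the curve $c=(p,q,0,0)$, $pq=-s^2$.
\item[(iii)] $b=0$. The fibre is a union of four lines.
\end{enumerate}
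The canonical sheaf of $\Sigma$ is generated by $db_1\,db_2\,db_3/\delta$.

Let $\widehat Z\subset\Sigma^3$ be defined by the three linear equations $b^1+b^2+b^3=0$. Stratify it by the types of the three rows. Up to order, the strata have the following dimensions.
\[
\begin{array}{c|c|c|c|c}
\text{(i,i,i)}&\text{(ii,i,i)}&\text{(ii,ii,i)}&\text{(iii,i,i)}&\text{no row of type (i)}\\ \hline
6&5&4&4&\le5
\end{array}
\]
In the last column, dimension $5$ occurs only when the three rows have the same two zero entries. These are the loci $F_{ik}$ on which $p_{ik}=0$ in all three factors. In particular $\widehat Z$ is a complete intersection in $\Sigma^3$, hence Cohen--Macaulay. It is smooth on the first two strata.

The locus $F_{12}$ is given by
\begin{equation}\label{F}
p_jq_j=-s_j^2\quad(j=1,2,3),\qquad s_1+s_2+s_3=0 .
\end{equation}
Away from the vertex of the $j$-th factor, $ds_j\neq 0$ on the surface $p_jq_j=-s_j^2$. In the direction normal to this surface, $(db_1^j:db_2^j)=(q_j:p_j)$. So $\widehat Z$ and $F_{12}$ are smooth at every point of $F_{12}$ where no factor is at the vertex and the three ratios $(p_j:q_j)$ are not all equal. The excluded set has codimension two in $F_{12}$. The intersection of $F_{12}$ with any other $F_{ik}$ has all rows of type (iii), so it also has codimension at least two in $F_{12}$.

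Thus the cone $\widehat Z$ is normal, and so irreducible. Let $Z$ be the corresponding projective fivefold. By adjunction $K_Z$ is trivial, generated by a square root of $\eta$. The group $\GG'=\{\pm1\}^3\rtimes\GG$ acts on $Z$, and $Z/\{\pm1\}^3$ is birational to $\P^5$.

\smallskip
\emph{Step 3: comparison of divisors.} We claim that the prime divisors of $Z/\{\pm1\}^3$ are those of $\tPhi$, the $Q_{ik}$, and the images of the $F_{ik}$. In view of the open sets already identified, we must match the stratum (ii,i,i) with the divisors of $\tPhi$ on which $\ell$ meets an edge.

Take a general point with $b^1=(0,0,s,-s)$. The equations $\sum_ix_ic^j_i=0$ for $x$ are equivalent to
\[
px_1+qx_2=0,\qquad \sum_{i=3,4}x_i\Bigl(\frac1{b^2_i}+\frac1{b^3_i}\Bigr)=0,\qquad \sum_{i=1}^4\frac{x_i}{b_i^2}=0 .
\]
They have a unique solution up to scale, and no $x_i$ vanishes. So $a^j_i=b^j_i/x_i$ extends the map to $\tPhi$ regularly, with $a^1$ on the edge $a_1=a_2=0$. The inverse map is regular at the image point. Indeed $a_1/a_2$ is a unit on $S$ there, so $c^1_i=\delta^1/b^1_i$ is regular up to a common sign. The group $\GG$ permutes the divisors on which $\ell$ meets an edge transitively, so the claim follows.

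The signs act freely on the strata (i,i,i) and (ii,i,i). Hence $\eta$ has order zero along all divisors of $\tPhi$ and along the $Q_{ik}$.

\smallskip
\emph{Step 4: contracting the $F_{ik}$.} By \eqref{F}, the divisor $F_{12}\subset Z$ is a complete intersection of three quadrics in $\P^7$, so its canonical sheaf is $\O(-2)$. A general linear curve section $\gamma$ of $F_{12}$ lies in the smooth loci of $Z$ and $F_{12}$ and misses the other $F_{ik}$. Since $K_Z=0$,
\[
\bigl(\textstyle\sum F_{ik}\bigr)\cdot\gamma=K_{F_{12}}\cdot\gamma<0 .
\]

By Step 1, a power of $\eta$ makes $Z/\GG'$ a klt pair with $K+\Delta\sim_\Q0$. Let $Z_1$ be a small $\Q$-factorialization \cite[Corollary 1.4.3]{BCHM}; it is an isomorphism over the image of $\gamma$. Let $F\subset Z_1$ be the image of the $F_{ik}$. For $A$ ample and $n\gg0$, the big divisor $A+nF$ is negative on curves which cover $F$, so its stable base locus is $F$. By \cite{BCHM}, the klt pair $(Z_1,\Delta+\varepsilon(A+nF))$ has a good minimal model $Z_2$, and the map to $Z_2$ contracts $F$ and no other divisor.

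The prime divisors of $Z_2$ are those of $\Phi/S_4$ and the image of $Q$. Since $\Cl(\Phi)$ is finite, the image of $Q$ spans $\Cl(Z_2)_\Q$ and is therefore ample. We take $X$ to be the normalization of $Z_2$ in the function field of $\tPhi$.
\end{proof}

\section{Finite generation}

In this section we prove Theorem \ref{main} and Theorem \ref{negative}(b). Section rings depend only on the set of prime divisors of a variety, and it is convenient to work with such sets directly.

Let $K$ be a function field. Let $\V$ be a set of divisorial valuations of $K$, consisting of the prime divisors of a normal projective model and finitely many others. For a finite sum $D=\sum_{v\in\V}d_vv$ with rational coefficients, put
\[
H^0(\V,D)=\{g\in K: v(g)+d_v\ge0\text{ for all }v\in\V\}.
\]
We say that $\V$ is \emph{of finite type} if $\bigoplus_{n\in\Z^r}H^0(\V,\sum n_iD_i)$ is finitely generated for all $D_1,\dots,D_r$. It is enough to check this for one list which spans the rational class group. Indeed, adding a principal divisor to the list adjoins an invertible variable, passing to a sublattice takes invariants of a diagonalizable group, and passing to an overlattice of finite index gives a finite ring extension.

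\begin{lem}\label{extract}
Let $\V$ be of finite type. Let $\omega$ be a pluricanonical form of $K$ with $a_\omega\ge0$ everywhere and $a_\omega\le1$ on $\V$. If $v$ is a divisorial valuation with $a_\omega(v)<1$, then $\V\cup\{v\}$ is of finite type.
\end{lem}

\begin{proof}
We use two results of the minimal model program.
\begin{enumerate}
\item[(1)] Given a log canonical pair and a valuation of log discrepancy less than one, there is a projective crepant model, $\Q$-factorial and with effective boundary, on which the valuation is a divisor \cite[Section 1.4]{Ko}.
\item[(2)] Let $(W',\Delta'+D)$ be log canonical and projective over $W$, with $\Delta',D\ge0$, $D$ $\Q$-Cartier, and $K_{W'}+\Delta'+D\sim_\Q0$ over $W$. If $K_{W'}+\Delta'$ is pseudo-effective over $W$, then $(W',\Delta')$ has a good minimal model over $W$ (\cite[Theorem 1.1]{B}, \cite[Theorem 1.6]{HX}).
\end{enumerate}

Choose integral divisors $D_1,\dots,D_r$ forming a basis of the rational class group of $\V$, and let
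\[
A=\bigoplus_{n\in\Z^r} H^0(\V,\textstyle\sum n_iD_i)\,t^n .
\]
This is a finitely generated normal domain with fraction field $K(t_1,\dots,t_r)$. Let $\omega'$ be the product of $\omega$ and the appropriate power of $\bigwedge dt_i/t_i$. Its log discrepancies are nonnegative. If $v'$ is a divisorial valuation of $K$ and $\lambda:\Z^r\to\Z$ is linear, then the extension $v'(gt^n)=v'(g)+\lambda(n)$ has log discrepancy $a_\omega(v')$.

The ring $A$ is cut out of $K[t^{\pm1}]$ by such extensions of the elements of $\V$. So $a_{\omega'}\le1$ on every prime divisor of $W=\Spec A$, and $\omega'$ defines a log canonical pair $(W,\Delta)$.

The degrees of $A$ span a pointed cone, because $H^0(\V,0)=\C$ and the $D_i$ are independent. So we can choose $\lambda$ such that the extension of $v$ is nonnegative on $A$. By (1) it is a divisor $P$ on a crepant model $(W',\Delta_{W'})$, and its coefficient in $\Delta_{W'}$ is positive. Apply (2) with $D=\varepsilon P$ and $\Delta'=\Delta_{W'}-\varepsilon P$. Since $K_{W'}+\Delta'\sim_\Q-\varepsilon P$, the algebra
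\[
\bigoplus_{m\in\Z}\{g\in A:v(g)\ge m\}
\]
is finitely generated. This is the ring of $\V\cup\{v\}$ for a spanning list of divisors.
\end{proof}

Let $B\subset\GL_4$ be the Borel subgroup which preserves the flag $V_1\subset\dots\subset V_4$, and let $U$ be its unipotent radical. Write $\Fl_n$ for the variety of complete flags in an $n$-dimensional space. The field of $B$-invariant rational functions on $R$ is
\[
K=\C(\Fl_5)^{\PGL_2}=\C(M_{0,4}\times\Fl_4)^{S_4}.
\]
The second description comes from \eqref{chart}. The first row, the first two rows and all three rows of the matrix $u$ cut out a flag $\Pi\supset\ell\ni a$ in the $\P^3$ of Section 5. The ordered roots of $f_0$ give the point of $M_{0,4}$.

Over $\tPhi$, the three points of $\ell\cap S$ identify $\ell$ with a fixed $\P^1$, on which $a$ varies. Therefore $K$ is also the function field of
\[
X'=(X\times\P^1\times\overline M_{0,4})/\GG .
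\]
Let $\V_0$ be the set of prime divisors of $X'$. By Proposition \ref{CY}, $\Cl(X')_\Q$ is spanned by three classes, one ample class from each factor. The corresponding ring consists of the $\GG$-invariants in a tensor product of three section rings of ample divisors. So $\V_0$ is of finite type.

On each of the last two factors take the form $(d\tau)^{\otimes3}/\tau^2(\tau-1)^2$, whose poles are at the three marked points. A suitable product of powers of these two forms and $\eta$ is $\GG$-invariant and defines a pluricanonical form $\omega$ of $K$. By Proposition \ref{CY}, $a_\omega>0$ everywhere and $a_\omega\le1$ on $\V_0$.

We need three $B$-stable divisors $\Lambda_i\subset R^\circ$, where $\Lambda_i$ depends only on $V_i$.
\begin{enumerate}
\item[$\Lambda_1$:] $f_0$ has a double root.
\item[$\Lambda_2$:] $f_0$ and $f_1$ have a common root. Equivalently, $\Pi$ contains a node of $S$.
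\item[$\Lambda_3$:] The line $V_3^\perp\subset\P^4$ is not transverse to $J=0$. Equivalently, $\ell$ is not transverse to $S$.
\end{enumerate}

\begin{prop}\label{restrict}
The valuations of $\Lambda_1,\Lambda_2,\Lambda_3$ and $\Delta_1$ restrict on $K$ to multiples of divisorial valuations with $a_\omega<1$. Every other $B$-stable prime divisor of $\tR$ restricts to a positive multiple of an element of $\V_0$, and every element of $\V_0$ arises in this way.
\end{prop}

\begin{proof}
Pull $\omega$ back to $M_{0,4}\times\Fl_4$. Its divisor is supported on the three hypersurfaces $\{a\in S\}$, $\Lambda_3$ and $\Lambda_2$. Their equations are $J$, the discriminant of $J|_\ell$, and $x_1x_2x_3x_4$, which have degree $3$ in $a$, degree $6$ in $\ell$ and degree $4$ in $\Pi$. The first two hypersurfaces are irreducible, and $S_4$ permutes the components of the third. The anticanonical class of $\Fl_4$ has degree $2$ in each of $a,\ell,\Pi$. So the boundary defined by $\omega$ is
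\begin{equation}\label{coeffs}
\tfrac23\operatorname{div}(J)+\tfrac13\operatorname{div}(\operatorname{disc}J|_\ell)+\tfrac12\operatorname{div}(x_1x_2x_3x_4).
\end{equation}
This proves the assertion for $\Lambda_2$ and $\Lambda_3$.

The arc for $\Delta_1$ is a general arc normal to the locus $a=e_1$, which has codimension three in $\Fl_4$. Along it $J$ has order two and $x_1$ has order one. The coefficients of the binary cubic $J|_\ell$ have orders $2,1,0,0$, so its discriminant has order at least two. The log discrepancy is at most $3-\frac43-\frac23-\frac12=\frac12$.

For $\Lambda_1$, pull $\omega$ back to $\Fl_5$ and multiply by the appropriate power of the invariant volume form along the $\PGL_2$-orbits. Away from $\Lambda_1$, the boundary of the resulting form is \eqref{coeffs}, whose components are pulled back from the Grassmannians of $V_4$, $V_3$ and $V_2$. The anticanonical class of $\Fl_5$ has degree $2$ in $V_1$, and $\Lambda_1$ has degree $6$. So $\Lambda_1$ has coefficient $\frac13$. At a general point of $\Lambda_1$ the stabilizer in $\PGL_2$ is finite, since $f_0$ has three distinct roots. A slice transverse to the orbits there has a function field which is finite over $K$, and on the slice $\Lambda_1$ has log discrepancy $\frac23$. So the restricted valuation has log discrepancy at most $\frac23$.

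The other $B$-stable divisors of $R^\circ$, together with $N$, correspond through \eqref{chart} to the prime divisors of $(\tPhi\times\P^1\times M_{0,4})/\GG$. The divisor $\Delta_2$ corresponds to the boundary of $\overline M_{0,4}$. The only element of $\V_0$ left is the one defined by $Q$. We must show that the arc for $E$ tends to a general point of $Q_{34}\times\P^1\times M_{0,4}$.

Along this arc, the line $\ell$ is given by
\[
a_3=-t\sigma+t^2\alpha,\qquad a_3+a_4=t^2\beta,
\]
where $\sigma=\sigma_1a_1+\sigma_2a_2$ and $\alpha,\beta$ are general linear forms in $a_1,a_2$. By \eqref{cayley},
\[
J|_\ell=t^2\bigl(a_1a_2\beta-(a_1+a_2)\sigma^2\bigr)+O(t^3).
\]
In the variables $\xi_i=\sigma_ia_i$, the cubic in parentheses has outer coefficients $-1/\sigma_1$ and $-1/\sigma_2$, and $\beta$ controls the two inner ones. So it is a general binary cubic. Since $x_i=t\sigma_i(x_3-x_4)+O(t^2)$ for $i=1,2$, the rows of $b/t$ tend to the values of
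\[
\bigl((x_3-x_4)\xi_1,\ (x_3-x_4)\xi_2,\ -x_3(\xi_1+\xi_2),\ x_4(\xi_1+\xi_2)\bigr)
\]
at the three roots of this cubic, scaled to have sum zero. As $x_3/x_4$ is general, this is a general point of $Q_{34}$. The position of $a$ on $\ell$ is determined by the last coordinates of $p_1$ and $p_2$, which are independent of the data used so far. The cross-ratio of the $\rho_i$ is also independent of them. This proves the claim. We note for later use that $\mu_{34}(b/t)$ has order exactly one, because $\sigma$ and $\beta$ are independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\V$ be obtained from $\V_0$ by adding the four valuations of Proposition \ref{restrict}. By Lemma \ref{extract}, applied to each in turn, $\V$ is of finite type.

The group $\GL_4$ acts rationally on $\mathcal R$, and $\mathcal R$ is finitely generated if and only if $\mathcal R^U$ is \cite[Theorem 16.2]{Gr}. We pass from $U$ to $B$ as in the theory of varieties with a torus action \cite{HaS}. Choose $B$-semi-invariant rational functions $e^\chi$ on $R$, multiplicatively in $\chi$, one for each weight which occurs. The part of $\mathcal R^U$ of degree $m$ and weight $\chi$ consists of the functions $ge^\chi$ with $g\in K$ and
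\[
v_D(g)+v_D(e^\chi)+m_D\ge0
\]
for all $B$-stable prime divisors $D\subset\tR$. Here $m_D=0$ unless $D$ is a boundary divisor.

By Proposition \ref{restrict}, this space is $H^0(\V,\sum_v d_v(m,\chi)v)$. Each $d_v$ is a minimum of finitely many rational linear forms in $(m,\chi)$, and $d_v=0$ for all but finitely many $v$. Divide the space of pairs $(m,\chi)$ into finitely many rational polyhedral cones on which every $d_v$ is linear. The part of $\mathcal R^U$ graded by one such cone is obtained from a finitely generated ring of $\V$ by restricting the degrees to that cone. It is therefore finitely generated, by Gordan's lemma. These finitely many subrings span $\mathcal R^U$, so $\mathcal R^U$ is finitely generated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}(b)]
Suppose that $\tR$ is of Fano type. Applying \cite[Theorem 1.1]{GOST} to a small $\Q$-factorialization shows that $\Spec\mathcal R$ is klt. The quotient of an affine variety of klt type by a reductive group is of klt type \cite{BGLM}. We have $\mathcal R^U=(\mathcal R\otimes\C[\SL_4/U])^{\SL_4}$, and the Cox ring $\C[\SL_4/U]$ of the flag variety is klt. So $\Spec\mathcal R^U$ is of klt type.

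Invert sections of $\mathcal R^U$ which vanish exactly on $\Lambda_1,\Lambda_2,\Lambda_3,\Delta_1,\Delta_2,N$ and $T$. Then take invariants under $B/U$ and under the torus of the gradings $m_1,\dots,m_4$. By Proposition \ref{restrict} and the last sentence of its proof, the result is the coordinate ring of
\[
W=\Bigl(\Spec\bigoplus_{m\ge0}H^0(X,mQ)\times M_{0,4}\times M_{0,4}\Bigr)\Big/\GG .
\]
So $W$ is of klt type.

The group $\GG$ acts on this product freely in codimension one. Indeed, a nontrivial element fixing a divisor must act trivially on the last two factors, so it is a double transposition in $S_4$. Such an element fixes no divisor of $\Phi$ or of $\P^5$ pointwise, hence no divisor of $X$.

Let $t$ be the coordinate along the rays of the cone. The form built from $\omega$ and $dt/t$ therefore has no zeros or poles on $W$, so $K_W\sim_\Q0$. Its log discrepancy at the valuation given by the grading $m$ is zero. No effective boundary can make such a variety klt, a contradiction.
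\end{proof}

\begin{thebibliography}{99}

\bibitem{ADHL} I. Arzhantsev, U. Derenthal, J. Hausen and A. Laface, {\it Cox Rings}, Cambridge University Press, 2015.

\bibitem{AV} D. Avritzer and I. Vainsencher, Compactifying the space of elliptic quartic curves, in {\it Complex Projective Geometry}, London Math. Soc. Lecture Note Ser. {\bf 179} (1992) 47--58.

\bibitem{B} C. Birkar, Existence of log canonical flips and a special LMMP, Publ. Math. I.H.E.S. {\bf 115} (2012) 325--368.

\bibitem{BCHM} C. Birkar, P. Cascini, C. Hacon and J. McKernan, Existence of minimal models for varieties of log general type, J. Amer. Math. Soc. {\bf 23} (2010) 405--468.

\bibitem{BGLM} L. Braun, D. Greb, K. Langlois and J. Moraga, Reductive quotients of klt singularities, Invent. Math. {\bf 237} (2024) 1643--1682.

\bibitem{C} D. Chen, Mori's program for the Kontsevich moduli space $\overline{\mathcal M}_{0,0}(\P^3,3)$, Int. Math. Res. Not., Art. ID rnn067.

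\bibitem{CCN} D. Chen, I. Coskun and S. Nollet, Hilbert scheme of a pair of codimension two linear subspaces, Comm. Algebra {\bf 39} (2011) 3021--3043.

\bibitem{CN} D. Chen and S. Nollet, Detaching embedded points, Algebra Number Theory {\bf 6} (2012) 731--756.

\bibitem{CCM} J. Choi, K. Chung and M. Maican, Moduli of sheaves supported on quartic space curves, Michigan Math. J. {\bf 65} (2016) 637--671.

\bibitem{CHS} I. Coskun, J. Harris and J. Starr, The effective cone of the Kontsevich moduli space, Canad. Math. Bull. {\bf 51} (2008) 519--534.

\bibitem{FP} W. Fulton and R. Pandharipande, Notes on stable maps and quantum cohomology, Proc. Sympos. Pure Math. {\bf 62}, Part 2 (1997) 45--96.

\bibitem{GLS} P. Gallardo, C. Lozano Huerta and B. Schmidt, Families of elliptic curves in $\P^3$ and Bridgeland stability, arXiv:1609.08184.

\bibitem{GOST} Y. Gongyo, S. Okawa, A. Sannai and S. Takagi, Characterization of varieties of Fano type via singularities of Cox rings, J. Algebraic Geom. {\bf 24} (2015) 159--182.

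\bibitem{Gr} F. Grosshans, {\it Algebraic Homogeneous Spaces and Invariant Theory}, Lecture Notes in Math. {\bf 1673}, Springer, 1997.

\bibitem{HX} C. Hacon and C. Xu, Existence of log canonical closures, Invent. Math. {\bf 192} (2013) 161--195.

\bibitem{H1} R. Hartshorne, Complete intersections and connectedness, Amer. J. Math. {\bf 84} (1962) 497--508.

\bibitem{H2} R. Hartshorne, The genus of space curves, Ann. Univ. Ferrara Sez. VII {\bf 40} (1994) 207--223.

\bibitem{HMP} R. Hartshorne, M. Martin-Deschamps and D. Perrin, Triades et familles de courbes gauches, Math. Ann. {\bf 315} (1999) 397--468.

\bibitem{HS} R. Hartshorne and E. Schlesinger, Curves in the double plane, Comm. Algebra {\bf 28} (2000) 5655--5676.

\bibitem{HaS} J. Hausen and H. S\"u\ss, The Cox ring of an algebraic variety with torus action, Adv. Math. {\bf 225} (2010) 977--1012.

\bibitem{HK} Y. Hu and S. Keel, Mori dream spaces and GIT, Michigan Math. J. {\bf 48} (2000) 331--348.

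\bibitem{Ko} J. Koll\'ar, {\it Singularities of the Minimal Model Program}, Cambridge University Press, 2013.

\bibitem{PeS} C. Peskine and L. Szpiro, Liaison des vari\'et\'es alg\'ebriques I, Invent. Math. {\bf 26} (1974) 271--302.

\bibitem{PS} R. Piene and M. Schlessinger, On the Hilbert scheme compactification of the space of twisted cubics, Amer. J. Math. {\bf 107} (1985) 761--774.

\bibitem{V} M. Vite, Liaison theory and the birational geometry of the Hilbert scheme of curves in $\P^3$, arXiv:2302.06694.

\end{thebibliography}
\end{document}
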